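\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Exact patterns in the Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, for every size, the recurrent sandpile on a square that is equivalent to the all-ones configuration. It consists of periodic patches whose only defects are strings along their medians, and the ternary digits of the size prescribe the number of strings. This gives the optimal rate of pattern convergence and shows that there are no defects when the size is a power of three, settling two problems of Pegden and Smart.
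\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=(0,1)^2$. For an integer $n\ge1$, we study the smallest function $u_n:\Z^2\to\Z$ with
\begin{equation}\label{e.fde}
\Delta u_n\le 2\quad\text{in }\Z^2\cap n\Omega,\qquad u_n\ge0\quad\text{in }\Z^2\setminus n\Omega.
\end{equation}
Here $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. In the language of the Abelian sandpile, $\Delta u_n+1$ is the recurrent configuration in the class of the all-ones configuration. For large $n$ it displays a fractal arrangement of curved triangles, each carrying a periodic pattern. Depending on $n$, the patterns may be interrupted by thin lines. In this article we compute $u_n$ exactly.

Such patches and line defects have a long history in the physics literature \cite{Ostojic,DSC,CPS1}. Pegden and Smart \cite{PS1} proved that the sandpile has a scaling limit. Levine, Pegden and Smart \cite{LPS1,LPS2} constructed a periodic pattern for each circle of an Apollonian packing, and used these to find piecewise quadratic solutions of the limiting equation. That the patterns really occur in $\Delta u_n$ was proved in \cite{PS2}. Following that paper, we say that a doubly periodic pattern $p$ \emph{$r$-matches} $\Delta u_n$ at $x$ if $\Delta u_n$ agrees with a translate of $p$ on the lattice points of the ball $B_r(x)$. The main theorem of \cite{PS2} provides patches $\Omega_k$ and patterns $p_k$ such that $p_k$ $r$-matches $\Delta u_n$ at a fraction $1-L^kn^{-\alpha/4}r^{1/2}$ of the points of $n\Omega_k$, for some constants $L$ and $\alpha$. Two problems are posed there: to reach the fraction $1-L^kn^{-1}r$, and to show that the patches have no defects when $n$ is a power of three. We know of no later progress on either. We solve both.

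\begin{theorem}\label{t.main}
There are disjoint open sets $\Omega_k\subseteq\Omega$, doubly periodic patterns $p_k$, sets $\Lambda_k$ made of at most three line segments, and constants $C,\delta>0$ such that the following hold for all $k,n,r\ge1$.
\begin{enumerate}
\item $|\Omega\setminus\bigcup_{j\le k}\Omega_j|\le Ck^{-\delta}$.
\item The pattern $p_k$ $r$-matches $\Delta u_n$ at every lattice point of $n\Omega_k$ whose distance from $n(\partial\Omega_k\cup\Lambda_k)$ exceeds $r+Ck$.
\item The pattern $p_k$ $r$-matches $\Delta u_n$ at a fraction at least $1-Ck^2n^{-1}r$ of the lattice points of $n\Omega_k$.
\item If $n$ is a power of three, then $\Delta u_n$ equals a single translate of $p_k$ at all lattice points of $n\Omega_k$ whose distance from $n\partial\Omega_k$ exceeds $Ck$.
\end{enumerate}
\end{theorem}

The order $n^{-1}r$ in (3) cannot be improved; see Remark \ref{r.sharp}. Theorem \ref{t.main} is the asymptotic form of the following exact result.

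\begin{theorem}\label{t.exact}
Write $N=\lfloor(n-1)/2\rfloor$ in the unique form $\sum_{0\le h<m}s_h3^h$ with $s_h\in\{1,2,3\}$. Then $u_n$ is the function constructed in Section \ref{s.explicit}. The square $[0,n]^2$ is divided into a central patch and $4\cdot3^h$ patches of level $h$ for each $0\le h<m$. Each patch has a pattern that does not depend on $n$, and the following hold.
\begin{enumerate}
\item In the interior of the central patch $\Delta u_n=2$, except on the two midlines of the square when $n$ is even.
\item If $s_h=1$, then $\Delta u_n$ is a translate of the pattern throughout the interior of each patch of level $h$.
\item If $s_h>1$, then each patch of level $h$ has three sectors, separated by $s_h-1$ parallel strings along each median, and $\Delta u_n$ is a translate of the pattern throughout the interior of each sector.
\end{enumerate}
In particular, when $n$ is a power of three, no patch of any size has a defect.
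\end{theorem}

The construction also solves the problem on every rectangle (Proposition \ref{p.solution}).

The picture behind Theorem \ref{t.exact} is due to Caracciolo, Paoletti and Sportiello \cite{CPS2}; see also \cite{Paoletti}. Their note describes, without proofs, ``Sierpinski structures'' indexed by the digits $s_h$. It includes the hexagonal and square-octagon tilings used below, the $s_h-1$ strings, and the criterion $s_h\le3$ for recurrence. What we add is a proof that such a structure exists and solves \eqref{e.fde}. The decomposition of a fundamental tile into six smaller tiles also appears in \cite{CPS2}, and was proved in \cite{LPS2}. We give a short new proof of it, because we need boundary data that allow different patterns to be glued.

We do not treat the identity element of the sandpile group, which corresponds to the bound $3$ in \eqref{e.fde}. Sportiello \cite{Sportiello} has announced its limit shape on the square, Kaiser \cite{Kaiser} has proved that it contains a macroscopic constant square for large even sizes, and Melchionna \cite{Melchionna} has proved pattern convergence on certain ellipses.

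\begin{problem}
Prove the analogue of Theorem \ref{t.main} for the identity element.
\end{problem}

The proof has three parts. First, we encode the values and normal derivatives of a function along a lattice path by a word, so that gluing two functions reduces to an identity between words. Second, we build the tiles, and then the patches, from three palindromic identities that persist under the Apollonian recursion. Third, we check with the burning test that the result is the least solution. No scaling limit or regularity theory is used.

\section{Preliminaries}

Throughout, $C$ denotes a positive universal constant that may change from line to line.

\subsection{Recurrent functions}

The \emph{deficit} of $u:\Z^2\to\Z$ is $\sigma=2-\Delta u$. Starting from a set of burnt vertices, we let a vertex $x$ \emph{burn} as soon as more than $\sigma(x)$ edges join it to burnt vertices. The following is the burning test of Dhar \cite{Dhar}.

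\begin{lemma}\label{l.burn}
Suppose $u:\Z^2\to\Z$ vanishes off a finite set $K$, that $\sigma\ge0$ in $K$, and that $K$ burns once its complement is burnt. Then $u\le v$ for every $v:\Z^2\to\Z$ with $\Delta v\le2$ in $K$ and $v\ge0$ off $K$.
\end{lemma}

\begin{proof}
Otherwise, let $x$ be the first vertex to burn among those where $u-v$ attains its positive maximum. It has more than $\sigma(x)$ neighbors where $u-v$ is smaller by at least one. Hence $\Delta(u-v)(x)<-\sigma(x)$, that is, $\Delta v(x)>2$.
\end{proof}

\subsection{Words}

A \emph{frame} $f=(x,e,\ell)$ consists of a lattice point, a unit lattice vector, and an affine function $\ell(y)$ with integer coefficients. The frame is \emph{heavy} if $e$ is horizontal and \emph{light} if $e$ is vertical. Put $e^\perp=(-e_2,e_1)$. Three letters act bijectively on frames:
\begin{align*}
f\alpha&=(x,\ e^\perp,\ \ell-e_1(y_1-x_1)),\\
f\beta&=(x+e,\ e^\perp,\ \ell),\\
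f\gamma&=(x,\ e^\perp,\ \ell-e_2(y_2-x_2)).
\end{align*}
A \emph{word} is a string in these letters and their inverses; we never cancel letters. Reading a word $W$ from a frame traces a lattice walk, with one step for each $\beta^{\pm1}$. Its \emph{length} $|W|$ is the number of steps. Each vertex of the walk has a \emph{value} $\ell(x)$, which is the same for all frames read there.

Each vertex of the walk also has a \emph{flux}. To define it, sort the six letters into three \emph{gates}, indexed modulo $3$:
\[
G_1=\{\alpha,\beta^{-1}\},\qquad G_2=\{\beta,\gamma^{-1}\},\qquad G_3=\{\gamma,\alpha^{-1}\}.
\]
The gate of a word is the gate of its first letter. Consecutive words $V,W$ make a \emph{turn} $V|W$ from the gate of $V^{-1}$ to the gate of $W$. Let $(\theta_1,\theta_2,\theta_3)=(\frac12,0,\frac12)$. A turn from $G_{j-1}$ to $G_j$ is called \emph{left} and has weight $-\theta_j$. The opposite turn has weight $\theta_j$, and a turn from a gate to itself has weight $0$. The flux is the sum of the following contributions.
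\begin{itemize}
\item A step in direction $e$ made by $\beta^{\pm1}$ contributes $\frac12\nabla\ell\cdot e^\perp\mp\frac14$ at each of its two endpoints.
\item A turn between consecutive letters contributes its weight if it is made at a heavy frame, and nothing if it is made at a light frame.
\end{itemize}
Reading $W^{-1}$ from $fW$ reverses the walk and negates the flux.

Write $V\approx W$ if $V,W$ have the same gate, $V^{-1},W^{-1}$ have the same gate, and from every frame $V$ and $W$ give the same final frame, walk, values and flux. This relation respects concatenation and inversion. Call $W$ a \emph{palindrome} if $W\approx W^{-1}$.

Translations, half turns, and addition of an integer affine function $\lambda$ to $\ell$ commute with the letters. Together they act transitively on heavy frames and on light frames. The first two preserve the flux. The last adds
\begin{equation}\label{e.lambda}
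\tfrac12\nabla\lambda(x)\cdot e^\perp\quad\text{at each endpoint $x$ of each step in direction $e$.}
\end{equation}

\begin{lemma}\label{l.base}
The words $\alpha\beta$, $\beta\gamma$ and $\gamma\alpha$ are palindromes.
\end{lemma}

\begin{proof}
The gates agree by definition. By symmetry it suffices to read from $(0,e,0)$ with $e=(1,0)$ or $(0,1)$. In each case the word and its inverse give zero values, the final direction $-e$, and the following data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{word}&e&\text{final }x&\text{final }\ell&\text{flux}\\\hline
\alpha\beta&(1,0)&(0,1)&-y_1&\frac14,\ \frac14\\
\alpha\beta&(0,1)&(-1,0)&0&\frac14,\ -\frac14\\
\beta\gamma&(1,0)&(1,0)&-y_2&-\frac14,\ -\frac14\\
\beta\gamma&(0,1)&(0,1)&0&-\frac14,\ \frac14\\
\gamma\alpha&(1,0)&(0,0)&0&0\\
\gamma\alpha&(0,1)&(0,0)&y_1-y_2&0
\end{array}
\]
\end{proof}

\begin{definition}
The \emph{triple} of level $0$ is $(\alpha,\beta,\gamma)$. The \emph{children} of a triple $(a,b,c)$ are the triples
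\[
(a,(abc)^{-1},c),\qquad(b,(bca)^{-1},a),\qquad(c,(cab)^{-1},b)
\]
of the next level. Cyclic rotations of triples are also called triples. We always write $t=(abc)^{-1}$. The members $\alpha$ and $\gamma$, the only ones of length zero, are called \emph{lines}.
\end{definition}

\begin{lemma}\label{l.triple}
For every triple, $ab$, $bc$ and $ca$ are palindromes, and each of $a,b,c$ changes the direction $e$ to $e^\perp$. The turns $a|a$, $b^{-1}|a^{-1}$, $b^{-1}|c$, $b|c^{-1}$ and their cyclic rotations are left turns.
\end{lemma}

\begin{proof}
This holds at level $0$. If it holds for $(a,b,c)$, then $at=a(bc)^{-1}a^{-1}$ and $tc=c^{-1}(ab)^{-1}c$ are palindromes. Moreover $t$ has the gate of $c^{-1}$, which is that of $b$, and $t^{-1}$ has the gate of $a$, which is that of $b^{-1}$. So it holds for $(a,t,c)$.
\end{proof}

\subsection{Pieces}

A \emph{piece} $D$ is either a single vertex or a connected complex glued from unit squares along sides and corners. It carries an integer function $u$ on its vertices, and a closed boundary walk that runs once along each unglued side with the square on its left. Every square has a position in the lattice. Gluing respects positions, and glued squares lie on opposite sides of their common edge. We do not assume that different squares have different positions.

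The piece \emph{fills} $W$ from $f$ if $fW=f$ and its boundary walk, with the values of $u$, is the walk of $W$. Let $\phi$ be the flux of $W$ read cyclically, so that the turn from the last letter to the first is included. The \emph{deficit} of the piece is
\begin{equation}\label{e.deficit}
\sigma_D(x)=\phi(x)+\sum_{\text{squares }S\ni x}\tfrac12\Big(1-\sum_{y\in S,\ y\sim x}(u(y)-u(x))\Big).
\end{equation}
At an interior vertex with four squares this is $2-\Delta u(x)$.

If $\lambda$ is affine or $\lambda=-y_1y_2$, then adding $\lambda$ to $u$ and \eqref{e.lambda} to $\phi$ does not change $\sigma_D$. Indeed, this is immediate for one square, and the contributions of glued sides cancel. In particular, a piece that fills $W$ from one frame can be moved, with its deficit, to any frame of the same type.

\begin{lemma}\label{l.glue}
Suppose $D$ fills $UV$ and $D'$ fills $V'W$, where $V'\approx V^{-1}$ is read from the final frame of $V$. Gluing along $V$ gives a piece that fills $UW$. Its deficit is $\sigma_D+\sigma_{D'}$ plus a correction at each end of $V$. The correction is $0$ at a light end. It is $1$ at a heavy end where both $D$ and $D'$ turn left.
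\end{lemma}

\begin{proof}
The values agree and the fluxes cancel along $V$. At a heavy end, two left turns $G_{j-1}\to G_j\to G_{j+1}$ are replaced by the turn $G_{j-1}\to G_{j+1}$. This adds $\theta_{j+2}+\theta_j+\theta_{j+1}=1$ to the flux.
\end{proof}

We call such a correction a \emph{unit}. The lemma allows $|V|=0$.

\begin{lemma}\label{l.embed}
If the boundary walk of a piece is a simple closed curve in the lattice, then the piece is isomorphic, through the positions, to the polygon enclosed by that curve.
\end{lemma}

\begin{proof}
The number of squares at a position is the winding number of the boundary around it, so it is one inside and zero outside. Adjacent squares inside are glued, since their common edge is not on the boundary. Hence the squares around a lattice point share a single vertex.
\end{proof}

\section{Pattern Construction}

In this section we construct the fundamental tile of each pattern.

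\begin{definition}
A \emph{tile} of the triple $(a,b,c)$ is a piece $T$, homeomorphic to a disc, that fills $t^4$, has $\sigma_T\ge0$ everywhere and $\sigma_T=0$ on its boundary, and burns once its boundary is burnt.
\end{definition}

Shifting $t^4$ by one factor exchanges heavy and light, so the starting frame does not matter. Nor does a rotation of the triple. We also write $T_t$ for this tile. For the three letters, we let $T_\beta$ be the unit square with $u=\ell$, which fills $\beta^4$ with zero deficit, and we let $T_\alpha,T_\gamma$ be single vertices, which fill $\alpha^4,\gamma^4$ with deficit $-1$.

Since $t^2=(bc)^{-1}(ca)^{-1}(ab)^{-1}\approx bc\,ca\,ab$, filling $t^4$ is the same as filling $(aabbcc)^2$ from a light frame. The induction needs a second kind of piece.

\begin{definition}
Let $j\in\{a,b,c\}$. A \emph{notched tile} $E_j$ is a disc that fills, from a light frame, the word obtained from $(aabbcc)^2$ by changing one $jj$ to $j^{-2}$. The closed arc complementary to $j^{-2}$ is its \emph{rim}. We require that the deficit be nonnegative, that $E_j$ burn once its rim is burnt, and that the deficit vanish on the rim, except that it is $1$ at the point $j^{-2}$ if $j$ is a line.
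\end{definition}

If $j$ is a line, any tile is also a notched tile $E_j$: the change of word only replaces a turn of weight $-\frac12$ by one of weight $\frac12$.

\begin{proposition}\label{p.tile}
Every triple has a tile. A triple with at most one line has all three notched tiles.
\end{proposition}

\begin{proof}
Step 1. The triples with two lines are $(\alpha,\beta_k,\gamma)$, where $\beta_0=\beta$ and $\beta_{k+1}=(\alpha\beta_k\gamma)^{-1}$. Read from $(0,e,0)$, the word $\beta_1$ makes the same step as $\beta$, and its final affine function is the tangent plane of $-y_1y_2$ at $e$. Its flux is $(-\frac14,-\frac34)$ for $e=(1,0)$ and $(-\frac14,\frac14)$ for $e=(0,1)$. This is the flux of $\beta$ plus \eqref{e.lambda} for $\lambda=-y_1y_2$. The letters $\alpha$ and $\gamma$ commute with adding the tangent plane of $\lambda$ at $x$, and $\beta_1^{\pm1}$ has the gate of $\beta^{\pm1}$. So substituting $\beta_1$ for $\beta$ in any word amounts to adding $\lambda$. This substitution takes $\beta_k$ to $\beta_{k+1}$. Hence a unit square fills $\beta_k^4$ with zero deficit, and it is the required tile.

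Step 2. Now let the triple have at most one line, and induct on the level. Rotate it so that $a=(cdb)^{-1}$, where $(c,d,b)$ is its parent. The pieces $T_a,T_b,T_c$ exist by induction. So does a notched tile $E=E_d$ of the parent, because if the parent has two lines then $d$ is one of them. Since $cd$, $db$ and $bc$ are palindromes,
\[
aa\approx b^{-1}c\,dd\,bc^{-1}\qquad\text{and}\qquad bbccddbbcc\approx bc^{-1}\,aa\,b^{-1}c .
\]
Thus $T_a$ and $E$ fill, from a light frame, the words
\[
aa\cdot b^{-1}\cdot c\,d^{\pm2}\,b\cdot c^{-1},
\]
with the upper sign for $T_a$ and the lower sign for $E$. To each of them attach a copy of $T_b$ along the displayed $b^{-1}$ and a copy of $T_c$ along the displayed $c^{-1}$. We call these four arcs \emph{spokes}. Each spoke has one light end and one heavy end. The turns at the heavy ends are $b^{-1}|c$, $b|b$, $b|c^{-1}$ and $c|c$, so each heavy end receives a unit. We obtain two discs that fill
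\[
cc\,aa\,bb\cdot bc\,d^{\pm2}\,bc .
\]
Glue them along the \emph{seam} $bc\,d^{2}\,bc\approx(bc\,d^{-2}\,bc)^{-1}$, which has positive length and light ends. The result is a disc $T$ that fills $(ccaabb)^2$; see Figure \ref{f.tile}.

\begin{figure}[h]
\begin{tikzpicture}[scale=.8,font=\small]
\draw (0,-1.4) rectangle (10,1.4);
\draw (0,0)--(10,0) (2.4,0)--(2.4,1.4) (8.8,0)--(8.8,1.4) (1.2,0)--(1.2,-1.4) (7.6,0)--(7.6,-1.4);
\draw[line width=2pt] (3.6,0)--(6.4,0);
\foreach \x in {1.2,2.4,7.6,8.8} \fill (\x,0) circle (.1);
\node at (1.2,.7) {$T_b$}; \node at (5,.7) {$T_a$}; \node at (9.4,.7) {$T_c$};
\node at (.6,-.7) {$T_c$}; \node at (5,-.7) {$E$}; \node at (8.8,-.7) {$T_b$};
\end{tikzpicture}
\caption{The tile $T$. The seam is horizontal, with $d^2$ drawn thick. The spokes are vertical and the dots are units.}
\label{f.tile}
\end{figure}

Step 3. The four units lie on the two arcs $bc$ of the seam, at distances $|b|$ and $|c|$ from the ends of the seam. If $b$ or $c$ is a line, its spokes are single points at the ends of the seam, and their units cancel the deficits $-1$ of the point tiles. Every other spoke leads from $\partial T$ to an interior vertex of the seam. Therefore $\sigma_T\ge0$, and $\sigma_T=0$ on $\partial T$.

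Burn $\partial T$. The fire runs along the spokes up to the seam. On the two arcs $bc$, the deficit of a vertex is the number of spokes of positive length that end there, so the fire also runs along these arcs. The only exception occurs when $d$ is a line: the two arcs then meet at a vertex with one more unit of deficit, which the fire reaches from both sides. Now the rim of $E$ is burnt, so $E$ burns. Finally the copies of $T_a,T_b,T_c$ burn. Hence $T$ is a tile.

Step 4. If $j\in\{a,b,c\}$ is not a line, a copy of $T_j$ is cut off from $T$ by a simple arc that meets $\partial T$ only at its two light ends. Removing this copy leaves a disc $E_j$ that fills the required word and has deficit $\sigma_T-\sigma_{T_j}$. The burning in Step 3 uses the interior edges of $T_j$ only to burn its interior vertices. So $E_j$ burns from its rim.
\end{proof}

Fix a tile for each triple. The boundary $t^4$ starts its four factors at frames of all four directions. Hence every copy of $T$ needed below can be obtained from the fixed one by translating and adding an affine function, and we always choose it so.

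\section{Explicit Solution}\label{s.explicit}

In this section we assemble the tiles into the solution and prove Theorem \ref{t.exact}. It is convenient to go around pieces clockwise, so we say that a piece has \emph{outline} $W$ if it fills $W^{-1}$. Attaching a piece with outline $V'V^{-1}$ along an arc $V$ of an outline replaces $V$ by $V'$.

Every $N\ge1$ is uniquely $3M+s$ with $M\ge0$ and $s\in\{1,2,3\}$. Let $\Pi_0$ be the empty word, and define
\begin{equation}\label{e.path}
\Pi_N(\xi,\eta)=\Pi_M(\xi,\xi\eta)\,(\xi\eta)^s\,\Pi_M(\xi\eta,\eta).
\end{equation}
Unwinding the recursion writes $\Pi_N$ as a product of \emph{factors}, namely the words that appear as $\xi\eta$ at some stage. Each factor begins with $\xi$ and ends with $\eta$. The points between consecutive factors are called \emph{joints}. By induction, $\Pi_N$ contains $N$ copies of each of $\xi$ and $\eta$, and $\Pi_N(\xi,\eta)^{-1}=\Pi_N(\eta^{-1},\xi^{-1})$.

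\subsection{Patches}

Fix a triple with tile $T$, and let $N=3M+s$. Put
\[
X=bc,\quad Y=ca,\quad Z=ab,\qquad A_a=aXa,\quad P_a=Xaa,\quad Q_a=aaX,
\]
and define $A_b,P_b,Q_b$ and $A_c,P_c,Q_c$ by rotating the triple. The outline of $T$ is
\[
(abc)^4=(ZYX)^2=(aX)^4=A_aA_bA_c ,
\]
and that of $T_a$ is $a^{-4}$. We glue tiles so that at most three arcs meet at a point. A point where three meet is a \emph{branch point}. All turns between members in $t^4$ and $a^4$ are left turns, so by Lemma \ref{l.glue} each heavy branch point receives exactly one unit. The patch is built in three steps.

\emph{The core.} View $T$ as the hexagon $(ZYX)^2$ with heavy corners. Its sides are palindromes, so copies can be glued side to side as in a honeycomb. Glue $s(s+1)/2$ copies into a triangle with $s$ hexagons on a side. Its outline is $(ZY)^s(XZ)^s(YX)^s=A_a^sA_b^sA_c^s$.

\emph{The arms.} Call an arc $A_a^s$ of the outline a \emph{front}, and call the points between its $s$ arcs $A_a$ its joints. Attach a copy of $T_a$ along each of the $s-1$ arcs $aa$ of the front, which turns it into $aXa^{-2}Xa^{-2}\cdots Xa$. Then view $T$ as the octagon $(aX)^4$, and attach one octagon on each $X$. Glue it to the adjacent copies of $T_a$, and to its neighbors in the row along $X$; see Figure \ref{f.layer}. This \emph{layer} replaces the front by $Q_aA_a^sP_a$. The new heavy branch points are the two ends of each $X$ shared by neighbors in the row. Add $M$ layers on each of the three sides of the core. The three final fronts are the \emph{tips}. The copies of $T_a$ in an arm form $s-1$ parallel lines, which are the \emph{strings}.

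\begin{figure}[h]
\begin{tikzpicture}[scale=1,font=\small]
\foreach \x in {0,2,4} {
\draw (\x-1,-.45)--(\x-1,.45)--(\x-.45,1)--(\x+.45,1)--(\x+1,.45)--(\x+1,-.45)--(\x+.45,-1)--(\x-.45,-1)--cycle;
\draw[line width=1.6pt] (\x-1,-1.55)--(\x-.45,-1)--(\x+.45,-1)--(\x+1,-1.55);
\node at (\x,0) {$T$};}
\foreach \x in {1,3} {\node at (\x,-1) {$T_a$};
\foreach \y in {.45,-.45,-1.55} \fill (\x,\y) circle (.08);}
\node at (-1.3,0) {$X$}; \node at (-.9,.9) {$a$}; \node at (0,1.25) {$X$};
\end{tikzpicture}
\caption{A layer with $s=3$. The old front is drawn thick and the dots are units.}
\label{f.layer}
\end{figure}

\emph{The sectors.} Between the tips $A_a^s$ and $A_b^s$, the outline now reads $P_a^MQ_b^M$. Observe that
\[
P_aQ_b=b\,YZX\,a\qquad\text{and}\qquad Q_bP_a=b\,XZY\,a .
\]
Attaching a copy of $T$ along $YZX$ thus replaces $P_aQ_b$ by $Q_bP_a$. The ends of this arc are light, so no unit is created. We call the new arc $XZY$ an \emph{ear}. By such exchanges, one for each cell of a Young diagram, turn $P_a^MQ_b^M$ into $\Pi_M(P_a,Q_b)$. Do the same between the other tips. The resulting \emph{patch} has outline
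\begin{equation}\label{e.patch}
A_a^s\,\Pi_M(P_a,Q_b)\,A_b^s\,\Pi_M(P_b,Q_c)\,A_c^s\,\Pi_M(P_c,Q_a),
\end{equation}
read from a heavy frame. The three arcs $\Pi_M$ are its \emph{inner sides}. A joint of an inner side has the form $Q_b|P_a$. It is therefore the midpoint of an ear $Xa\cdot bY$ that lies entirely on the outline, at distance $|t|$ from both ends of that ear.

The \emph{sector} between two arms consists of the tiles added between them in the last step, the adjacent outer line of octagons in each of the two arms, and the corner hexagon of the core where these lines meet.

\subsection{Regions}

Define $S_N(a,b,c)=\Pi_N(ac^{-1},b^{-1}a)$. Since $ac^{-1}b^{-1}a\approx A_a$, the recursion \eqref{e.path} gives, with $t'=(bca)^{-1}$,
\begin{equation}\label{e.side}
S_N(a,b,c)\approx S_M(a,t,c)\,A_a^s\,S_M(a,b,t').
\end{equation}
We also have
\begin{equation}\label{e.inner}
S_M(t',a,b)^{-1}=\Pi_M(bcaa,bbca)=\Pi_M(P_a,Q_b).
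\end{equation}

We define a \emph{region} $R_N(a,b,c)$ whose outline, from a heavy frame, consists of the three \emph{sides}
\[
S_N(a,b,c)\,S_N(b,c,a)\,S_N(c,a,b).
\]
For $N=0$ it is a point, and for $1\le N\le3$ it is the patch. Otherwise take the patch, and attach the regions $R_M$ of the three children along its inner sides. This is possible by \eqref{e.inner} and its rotations, and the outline is correct by \eqref{e.side}. The six ends of the tips are heavy, and there both pieces make the turn of a single tile. So each end receives a unit.

By induction, every factor of a side is one of the arcs $A_a,A_b,A_c$ in a tip of some patch, and so it is an arc of a single tile. Every joint of a side is either a joint of a tip or an end of a tip, and it carries one unit.

\subsection{The solution}

Let $R=R_N(\alpha,\beta,\gamma)$, read from the frame $(0,(1,0),0)$. On frames pointing east, the words $\xi,\eta$ of the three sides act as follows.
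\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\alpha\gamma^{-1}:\ \text{add $(-1,0)$ to $\nabla\ell$},&\beta^{-1}\alpha:\ \text{step north},\\
\beta\alpha^{-1}:\ \text{step east, add $(1,0)$ to $\nabla\ell$},\quad&\gamma^{-1}\beta:\ \text{add $(0,-1)$ to $\nabla\ell$, step south},\\
\gamma\beta^{-1}:\ \text{step west},&\alpha^{-1}\gamma:\ \text{add $(0,1)$ to $\nabla\ell$}.
\end{array}
\]
So the first side runs up the vertical axis to $(0,N)$, and the third runs along the horizontal axis from $(N,0)$ to $0$, both with zero values. The second side is a \emph{staircase} from $(0,N)$ to $(N,0)$ whose first step is east and whose last step is south. By Lemma \ref{l.embed}, $R$ is the polygon below the staircase. Every tip $A_a^s$ with $a$ a line lies on an axis.

At the heavy frames of the staircase, $\nabla\ell=x-(N,N)$. Its values therefore agree with the integer-valued quadratic
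\[
q(x)=\tfrac12(x_1-N)(x_1-N-1)+\tfrac12(x_2-N)(x_2-N-1)-\tfrac12N(N+1).
\]
Define $\hat u$ on $\{0,\dots,N\}^2$ to be the function of $R$ on and below the staircase, and $q$ above it.

\begin{proposition}\label{p.solution}
Let $1\le n\le n'$ and $N=\lfloor(n-1)/2\rfloor$. The least integer function with $\Delta u\le2$ in $(0,n)\times(0,n')$ and $u\ge0$ elsewhere vanishes outside this rectangle, and inside it is
\begin{equation}\label{e.solution}
u(x)=\hat u\big(\min\{x_1,n-x_1,N\},\ \min\{x_2,n'-x_2,N\}\big).
\end{equation}
\end{proposition}

Call the union of the tile boundaries the \emph{web}. Off the web, $\sigma_R$ is the deficit of a tile. On the web it comes from the units and the point tiles. Because some arcs have length zero, we must first see which of these coincide.

\begin{lemma}\label{l.units}
Off the axes, a unit is at the same vertex as another branch point only in the following cases, up to rotation of the triple of a patch.
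\begin{enumerate}
\item The members $b,c$ are lines. Then the ends of an arc $X$ joining two heavy branch points form one vertex, with $\sigma_R=2$.
\item The member $a$ is a line. Then each copy of $T_a$ in an arm is one vertex carrying two units, with $\sigma_R=1$.
\end{enumerate}
In particular $\sigma_R\ge0$ off the axes.
\end{lemma}

\begin{proof}
The gluing identifies distinct points of the web only along arcs of length zero. A unit that is not on the outline of its patch is the end of three arcs $X,Y,Z$ or, up to rotation, $X,a,a$. This gives the two cases.

Any other unit off the axes is a joint of the staircase or of an inner side. It lies between two factors, each an arc of positive length of a single tile. If it is on an inner side, then seen from the patch on the other side it is the midpoint of an ear, which contains no other branch point of that patch. Its third arc is either an $X$ as in (1), or, at the end of a tip, an inner side. An inner side $\Pi_M(P_a,Q_b)$ begins with $Xa$ and ends with $bY$. These have length $|t|>0$ and are arcs of single tiles, since the first $P_a$ and the last $Q_b$ are never exchanged.
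\end{proof}

\begin{lemma}\label{l.patch}
Suppose the tips of a patch in $R$ are burnt, including their ends, except possibly for their joints off the axes. Then the web of the patch burns, except possibly for the joints of its inner sides.
\end{lemma}

\begin{proof}
Step 1. We follow an arm from its tip to the core. Suppose the outer front of a layer is burnt except for its joints, and that these too are burnt if $a$ is a line. Let $X_0,\dots,X_s$ be the sides $X$ of the octagons that have heavy ends, in order. These are the vertical sides in Figure \ref{f.layer}. The lower boundary $aXa$ of the $j$th octagon runs from $X_{j-1}$ to $X_j$. The sides $X_0$ and $X_s$ burn from the ends of the front. If $X_{j-1}$ is burnt, the fire follows this lower boundary up to $X_j$. For $j<s$, the side $X_j$ then burns as follows.
\begin{itemize}
\item If $|a|,|X|>0$, its upper end has deficit $1$ and two burnt neighbors on the front. The fire descends $X_j$ and reaches the lower end, of deficit $1$, from a second direction.
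\item If $|X|=0$, it is one vertex of deficit $2$ with three burnt neighbors.
\item If $|a|=0$, its upper end is already burnt. Its lower end is a copy of $T_a$, which has deficit $1$ and is reached from two directions.
\end{itemize}
The rest of the inner front has no deficit except at its joints, so the hypothesis passes to the next layer.

Step 2. The outline of the core is now burnt except for joints. The core has no interior branch point if $s=1$. If $s=2$ it has one, joined to three joints. If $s=3$ it has three that are each joined to two joints, and a fourth joined to these three. When $X,Y,Z$ have positive length, all these points have deficit $1$. The joints burn first, and then the others in the order listed.

Otherwise we may assume $b,c$ are lines. Then the joints of $A_b^s$ and $A_c^s$ are already burnt, and the other units merge in pairs along the arcs $X$. Each joint of $A_a^s$ has deficit $2$. It has two burnt neighbors on the outline and a third on an arc leading to $A_b^s$ or $A_c^s$, so it burns. For $s=3$ one vertex of deficit $2$ remains, and it now has four burnt neighbors.

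Step 3. Take the ears in the order in which they were attached. The ends of each are already burnt, and its deficit vanishes except possibly at one joint. So it burns apart from that joint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.solution}]
Step 1. We compute the deficit $\sigma$ of the function \eqref{e.solution}. Since $q$ is symmetric about $x_i=N+\frac12$, in the block $\{1,\dots,N\}^2$ it equals the deficit of $\hat u$ extended by $q$. So $\sigma=0$ above the staircase and $\sigma=\sigma_R$ below it.

On the staircase, every turn at a heavy frame goes from $G_1$ to $G_2$ and has weight zero. Each step in direction $e$ contributes $\frac12\nabla q\cdot e^\perp$ at its endpoints. On the other hand, a square above the staircase contributes to $2-\Delta u(x)$ the amount $-\frac12\nabla q(x)\cdot\nu$ for each of its two sides at $x$, where $\nu$ is the inward normal. Common sides cancel. So the squares above the staircase contribute exactly the flux of the reversed staircase, which is the term $\phi$ in \eqref{e.deficit}. Hence $\sigma=\sigma_R$ on the staircase too. It vanishes there except at joints.

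The other three corner blocks are reflections of this one. In the strips $N<x_1<n-N$ and $N<x_2<n'-N$ we have $\sigma=1$, except that $\sigma=2$ in their intersection. Thus $\sigma\ge0$ in the rectangle.

Step 2. We burn the block $\{1,\dots,N\}^2$. A joint of the staircase is entered from the north and left to the east, so it is the lowest staircase point of its column and is not in the row $x_2=N$. This row burns from the axis. The fire then descends each column, and burns everything on or above the staircase except the joints.

Now take the patches in order of level. Each tip lies on an axis, on the staircase, or on an inner side of an earlier patch. So it is burnt except for joints. If the patch has $M=0$, the ends of its tips are corners of its region, which lie on an axis or are ends of earlier tips. If $M>0$, an end off the axes is a joint of deficit $1$. Its two neighbors along the side are burnt, since a factor $A_a$ with $a$ not a line has length at least $2$. In both cases the ends burn, and Lemma \ref{l.patch} applies. Every joint belongs to some tip, so eventually the whole web burns. Then the tiles burn by Proposition \ref{p.tile}.

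Step 3. The vertical strip is at most one column wide. On either side of it, the horizontal strip burns row by row, each vertex having two burnt neighbors. The middle column then burns from the bottom, each vertex having three. Lemma \ref{l.burn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exact}]
Take $n'=n$. The patches of level $h$ are those of the $3^h$ triples of level $h$, in each of the four corners, and their parameter $s$ is $s_h$. The remainder of the square is the central patch, and (1) was shown in Step 1 above.

Let $v_a,v_b,v_c$ be the displacements of $P_a,P_b,P_c$ from a frame pointing east. They are also the displacements of $ZY$, $XZ$, $YX$ from a frame pointing south, so they sum to zero. Copies of $T$ that are glued along $X$, $Y$ or $Z$ with light ends differ by $\pm v_a$, $\pm v_b$ or $\pm v_c$. The boundary of $T$ is a hexagon whose opposite sides are translates by these vectors. Hence $T$ has area $|\det(v_a,v_b)|$, and the boundaries of its translates by $\Z v_a+\Z v_b$ cancel. These translates therefore tile the plane. Define the pattern of the triple by
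\[
p(x)=2-\sum_{v\in\Z v_a+\Z v_b}\sigma_T(x-v).
\]
The tiles of a sector belong to a single translate of this tiling, and no unit is interior to a sector. This proves (3). If $s=1$, the three sectors share their arms and their core, so the whole patch belongs to one such tiling. Its units all lie on its outline, which proves (2). Finally, for $n=3^m$ we have $N=\sum_{h<m}3^h$.
\end{proof}

\begin{remark}
For $n=11$ we have $N=5$, $s_0=2$ and $s_1=1$. On $\{1,\dots,5\}^2$, with the corner at the lower left, the construction gives
\[
-u_{11}=\left[\begin{smallmatrix}5&9&12&14&15\\4&8&11&13&14\\4&7&9&11&12\\3&5&7&8&9\\2&3&4&4&5\end{smallmatrix}\right],
\qquad
\sigma=\left[\begin{smallmatrix}0&0&0&0&0\\3&1&0&0&0\\0&0&2&0&0\\1&2&0&1&0\\0&1&0&3&0\end{smallmatrix}\right].
\]
The entries $3$ are the centers of $2\times2$ tiles. The entries $2$, and the two entries $1$ nearest the corner, lie on the strings.
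\end{remark}

\section{Quantitative Convergence}

We next compare the patches with their limit shapes. Let $N_0=N$, let $N_{j+1}$ be the integer $M$ belonging to $N_j$, and put $N_{j+1}=0$ if $N_j=0$. By induction,
\begin{equation}\label{e.digits}
|N_j-3^{-j}N|\le\tfrac32,\qquad\text{and}\qquad|N_j-3^{-j}n/2|\le\tfrac32\quad\text{if }N=\lfloor(n-1)/2\rfloor.
\end{equation}

\begin{lemma}\label{l.curve}
Draw $\Pi_N(\xi,\eta)$ as a lattice path with $\xi=(1,0)$ and $\eta=(0,1)$. There is an increasing convex curve $\Gamma\subseteq\{x_1-x_2\le\frac13\}$ from $(0,0)$ to $(1,1)$ such that, for all $N$, this path is within Hausdorff distance $C$ of $N\Gamma$.
\end{lemma}

\begin{proof}
The factors are Christoffel words, and the path of a Christoffel word stays within distance $\sqrt2$ of its chord \cite{BLRS}. Their slopes are nondecreasing. So we may replace the path by the convex polygonal line through its joints. For $\lambda,\mu\ge0$, write the maximum of $\lambda x_1-\mu x_2$ on this line as $N(\lambda-\mu)_++H_N(\lambda,\mu)$. It is the sum of the positive parts of this linear form over the chords. Hence \eqref{e.path} gives
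\[
H_N(\lambda,\mu)=\begin{cases}M(2\mu-\lambda)_++H_M(\lambda-\mu,\mu)&\text{if }\lambda\ge\mu,\\ M(2\lambda-\mu)_++H_M(\lambda,\mu-\lambda)&\text{if }\lambda\le\mu.\end{cases}
\]
In both cases the coefficient of $M$ is at most $\min\{\lambda,\mu\}$, which is the amount by which $\lambda+\mu$ decreases. Thus $H_N=\sum_{j\ge1}N_jd_j$, where the $d_j\ge0$ do not depend on $N$ and sum to at most $\lambda+\mu$. By \eqref{e.digits},
\[
|H_N-NH|\le\tfrac32(\lambda+\mu),\qquad\text{where }H=\sum_{j\ge1}3^{-j}d_j .
\]
So the support functions of the polygonal lines, divided by $N$, converge with error $C/N$. This gives $\Gamma$ and the distance bound. Finally, $H(1,1)=\frac13$.
\end{proof}

\begin{lemma}\label{l.shape}
For each triple of level $h$ there are an open set $\Omega'$ and a union $\Lambda'$ of three segments such that the following hold for all $n$, with $\rho=C2^h$.
\begin{enumerate}
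\item The patch lies within distance $\rho$ of $n(\Omega'\cup\Lambda')$.
\item A connected subset of $n\Omega'$ at distance more than $\rho$ from $n(\partial\Omega'\cup\Lambda')$ lies in the interior of one sector. If $s_h=1$, every point of $n\Omega'$ at distance more than $\rho$ from $n\partial\Omega'$ is interior to the patch.
\item $|\Omega'|\ge9^{-h}|t|/C$, and $\partial\Omega'\cup\Lambda'$ lies in six curves of length at most $C3^{-h}|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length $|t|=|a|+|b|+|c|$ at most doubles from a triple to a child, so $|t|\le2^h$. A side of a region of level $j$ has displacement $N_j$ times a fixed vector of norm at most $C2^j$. The same is true of an arm, with $N_{j+1}$ in place of $N_j$. We can reach the core from the origin along a bounded number of such paths at each level $j\le h+1$. By \eqref{e.digits}, the core therefore lies within $C2^h$ of $no$, for a point $o$ independent of $n$.

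Let $K$ be the set of $(1-x_1,x_2)$ with $x\in[0,1]^2$ on or below $\Gamma$. It has area at least $\frac29$. Put $\kappa=3^{-h-1}/2$, so that $|M-\kappa n|\le\frac32$. Let $\Omega'$ be the interior of the union of
\[
\{o-\kappa(iv_a+jv_b):(i,j)\in K\}
\]
and its two analogues for $(v_b,v_c)$ and $(v_c,v_a)$. Let $\Lambda'$ be the union of the three \emph{medians}, which run from $o$ to $o-\kappa v_a$, $o-\kappa v_b$ and $o-\kappa v_c$.

The sector between the arms $a$ and $b$ consists of the translates of its corner hexagon by $-iv_a-jv_b$. Here $(i,j)$ is either one of $(i,0)$, $(0,j)$ with $0\le i,j\le M$, or a cell of the Young diagram cut out by $\Pi_M$. By Lemma \ref{l.curve}, these are the lattice points of $\kappa nK$, up to points within distance $C$ of its boundary. When $s_h=1$ the three index sets are parts of one lattice, and they can differ from the limit only near the three curved arcs. The tiles and the vectors $v_a,v_b,v_c$ have diameter at most $C|t|$, and the translates tile the plane. This proves (1) and (2). If $N_h=0$ there is no patch, but then $n\Omega'$ has diameter at most $C2^h$ and (2) is empty.

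For (3), note that $T$ has $4|t|$ boundary edges, so $|\det(v_a,v_b)|\ge|t|$.
\end{proof}

The same statements hold for the central patch, with $h=0$ and $|t|=1$. Here $\Omega'$ is bounded by four copies of $\frac12\Gamma$, the set $\Lambda'$ consists of the two midlines, the sectors are the four quarters, and the condition $s_h=1$ is replaced by $n$ being odd.

\begin{remark}
Identify the plane with $\mathbb C$ and expand the displacements in \eqref{e.side} in terms of those of $a,b,c$. One finds that a limiting region with corners $z_1,z_2,z_3$, in clockwise order, has the tip of its first side at $\frac13(z_1+z_2+z_3+i(z_2-z_1))$. This is the iterated function system of \cite[Section 4]{PS2}, so our limit patches are the ones considered there.
\end{remark}

\section{Convergence of Patterns}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Omega_1$ be the limit of the central patch, with $p_1=2$. List the sets of Lemma \ref{l.shape} and their reflections in order of level, together with their medians and patterns. If $\Omega_k$ has level $h$, then $k\ge3^h$. The patches have disjoint interiors for every $n$. By Lemma \ref{l.shape}, the sets $\Omega_k$ are therefore disjoint subsets of $\Omega$, and $|\Omega_k|$ is the limit of $n^{-2}$ times the area of the patch.

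Statements (2) and (4) follow from Theorem \ref{t.exact} and Lemma \ref{l.shape}(2).

For (3), put $\rho=r+C2^h$, so that $3^h\rho\le Ck^2r$. We may assume that $3^h\rho/n$ is small, since otherwise the claim is empty. By Lemma \ref{l.shape}(3), at most $C\rho n3^{-h}|t|$ lattice points lie within $\rho$ of $n(\partial\Omega_k\cup\Lambda_k)$, while $n\Omega_k$ contains at least $n^29^{-h}|t|/C$ lattice points. The pattern matches at all other points of $n\Omega_k$. So it fails at a fraction at most $C3^h\rho/n\le Ck^2r/n$.

For (1), remove from the square the central patch and the patches of level less than $h$. What remains is the union of the regions of level $h$. Each has perimeter $4N_h|t|$, and so area at most $N_h^2|t|^2$. For a triple, put
\[
F=|a|^2+|b|^2+|c|^2,\qquad G=|a||b|+|b||c|+|c||a|,
\]
so that $|t|^2=F+2G$. Summed over the three children, these quantities become $5F+6G$ and $2F+5G$. Thus the total of $F+\sqrt3G$ is multiplied by $5+2\sqrt3$ at each level. Letting $n\to\infty$, the measure left uncovered is at most $C((5+2\sqrt3)/9)^h$. Since $5+2\sqrt3<9$, and since $2\cdot3^h-1$ patches were removed, this proves (1).
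\end{proof}

\begin{remark}\label{r.sharp}
If $n$ is even, then $\Delta u_n\le1$ on both midlines, whereas $p_1=2$. The set $\Omega_1$ contains the open diamond inscribed in $\Omega$. So for $1\le r\le n$, the pattern $p_1$ fails to $r$-match at a fraction at least $n^{-1}r/C$ of the lattice points of $n\Omega_1$. The dependence on $n$ and $r$ in Theorem \ref{t.main}(3) is therefore optimal.
\end{remark}

\end{document}
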